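\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ep}{\varepsilon}
\newcommand{\St}{{\cal S}}
\newcommand{\FB}{{\cal F}_B}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}{\mathop{\rm av}}

\begin{document}
\title{Vanishing downward heat flux in internally heated convection via
instability of the mean temperature profile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We study a uniformly heated fluid layer at infinite Prandtl number,
\begin{equation}
\partial_tT+u\cdot\nabla T=\Delta T+1+\sigma\dot W,\qquad
-\Delta u+\nabla p=R\,T\,\hat z,\qquad \nabla\cdot u=0,
\label{IH}\tag{IH}
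\end{equation}
in two or three dimensions, between rigid plates held at temperature zero.
A fluid at rest loses half of its heat through the bottom plate. It has been
an open question whether this fraction $\FB$ tends to zero in convecting
states as the Rayleigh number $R$ grows. We prove that it does in the
presence of a very weak random heat source. If
$\exp(-R^{1/24})\le\sigma\le R^{-1}$ and $R$ is large, then for every
initial datum, almost surely,
\[
|\FB|\le\frac{200}{\log R}\,.
\]
Equivalently, the mean viscous dissipation is asymptotic to $R/2$, so that
the bound of Goluskin and Spiegel is attained in the limit, with its
constant. For $\sigma=0$, we prove the same estimate for every Lyapunov
stable steady state, and we show that all solutions satisfy
$\FB\le 2/\log(1+1/\langle T\rangle)$, where $\langle T\rangle$ is the mean
temperature.
\end{abstract}

\section{Introduction}
\subsection{Generalities about internally heated convection}

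The system \eqref{IH} with $\sigma=0$ is a basic model for a very viscous
fluid heated from within, such as a planetary mantle, see \cite{Gol}. For all
$R$ it has the conductive solution
\begin{equation}
u=0,\qquad T=\tfrac12\,z(1-z).\label{cond}
\end{equation}
In any solution, a fraction $\FB$ of the heat produced leaves through the
bottom and the rest through the top. Writing $\langle\cdot\rangle$ for the
space--time average, one has
$\FB=\frac12-R^{-1}\langle|\nabla u|^2\rangle$. Goluskin and Spiegel
\cite{GS} showed that
\begin{equation}
0\le\FB\le\tfrac12.\label{GS}
\end{equation}
The question we address is where $\FB$ goes in this interval as $R\to\infty$.

Two effects compete. Buoyancy carries heat upwards, but the flow also stirs
the stably stratified layer above the bottom plate, which helps heat escape
downwards. At finite Prandtl number, $\FB$ is not monotone in $R$ in
two--dimensional simulations \cite{GS}, and it decreases slowly in
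three--dimensional ones \cite{GP}. At infinite Prandtl number, the
two--dimensional computations of \cite{AR} are fitted by $R^{-0.092}$.

The rigorous work on $\FB$ concerns lower bounds. After \cite{AFCW1}, a bound
exponentially small in $R^{3/5}$ was proved for all Prandtl numbers in
\cite{Kum}. For \eqref{IH}, it was raised to $cR^{-2}$ in \cite{AFCW2} and to
$cR^{-2/3}$ in \cite{AR}. Similarly, Whitehead and Doering \cite{WD} proved
$\langle T\rangle\ge c(R\log R)^{-1/4}$. None of these results says that
$\FB$ or $\langle T\rangle$ actually decreases. No estimate valid for all
solutions can do so, because \eqref{cond} has $\FB=\frac12$ and
$\langle T\rangle=\frac1{12}$.

One therefore has to discard unstable solutions, and a natural way is to add
weak noise. This was used in \cite{FGHC} to bound time averages for ordinary
differential equations. For the ergodic theory of randomly forced convection,
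see \cite{FGR,FGRW}. The closest earlier result is that of F\"oldes and Park
\cite{FP}. They bound the Nusselt number from below in stochastically forced
Rayleigh--B\'enard convection at infinite Prandtl number between free--slip
plates. We know of no earlier upper bound on $\FB$ which tends to zero, with
or without noise.

\subsection{Setting}

Let $d\in\{2,3\}$ and $\Omega={\bf T}\times(0,1)$, where ${\bf T}$ is a
rectangular $(d-1)$--torus with fixed periods. The vertical coordinate is
$z=x_d$, and $u=0$, $T=0$ at $z=0,1$. Integrals over $\Omega$ are normalized
so that $\int1=1$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar
product and norm of $L^2$, and $\bar f(z)$ for the horizontal mean of $f$.
Poincar\'e's inequality $\|f\|\le\|\nabla f\|/\pi$ on $H^1_0$ is used freely.

Let $V$ be the space of divergence--free fields in $H^1_0$, with scalar
product $(\nabla v,\nabla\tilde v)$. For $\eta\in H^{-1}$, we define
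$\St\eta\in V$ and $K\eta$ by
\begin{equation}
(\nabla\St\eta,\nabla v)=(\eta,v_d)\quad\text{for all }v\in V,\qquad
K\eta=(\St\eta)_d.\label{stokes}
\end{equation}
Thus $u=R\,\St T$, the operator $K$ is symmetric, and
$(\eta,K\eta)=\|\nabla\St\eta\|^2$. We need the classical Stokes and Agmon
inequalities (see \cite{Tem1,Tem2})
\begin{equation}
\|\St\eta\|_{H^2}\le C\|\eta\|,\qquad
\|v\|_{L^\infty}\le C\|v\|_{H^1}^{1/2}\|v\|_{H^2}^{1/2}.\label{agmon}
\end{equation}

Let $e_j$ be an orthonormal basis of Dirichlet eigenfunctions of $-\Delta$,
with eigenvalues $\nu_j$, and let $B_j$ be independent Brownian motions. The
noise is $W=\sum_jq_jB_je_j$, where for some $c_0,m>0$,
\begin{equation}
\sum_j\nu_jq_j^2\le1,\qquad q_j\ge c_0\,\nu_j^{-m}.\label{noise}
\end{equation}
For each $T_0\in L^2$, the system \eqref{IH} has a unique global solution,
see Appendix \ref{app:exist}. The letters $C$ and $c$ stand for positive
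constants which depend only on $\Omega$, $c_0$ and $m$.

We denote time averages by $[f]_t=t^{-1}\int_0^tf$, and we set
\[
\Theta_t=[\bar T]_t,\qquad \FB(t)=\Theta_t'(0),\qquad
D=\limsup_{t\to\infty}\,[\,\|\nabla T\|^2]_t.
\]
We show in Section \ref{sec:balance} that $\Theta_t\in C^1([0,1])$, and that
$D$ is the upper limit of the mean temperature $[(T,1)]_t$, up to an error of
at most $\sigma^2/2$.

\subsection{Main results and their physical discussion}

Our principal result says that asymptotically all the heat leaves through the
top.

\begin{theorem}\label{thm:main}
There is a constant $R_0$ such that if $R\ge R_0$ and
$\exp(-R^{1/24})\le\sigma\le R^{-1}$, then for every $T_0\in L^2$, almost
surely,
\[
\limsup_{t\to\infty}|\FB(t)|
=\limsup_{t\to\infty}\Bigl|\frac{[\,\|\nabla u\|^2]_t}{R}-\frac12\Bigr|
\le\frac{200}{\log R}\,.
\]
\end{theorem}

The noise does not carry this heat itself. Its direct contribution to the
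flux is at most $\sigma\sqrt R$, see the proof of Lemma \ref{lem:velocity}.
It only prevents the solution from staying near unstable states. For steady
states, we can replace it by a stability assumption.

\begin{theorem}\label{thm:steady}
Let $\sigma=0$ and $R\ge R_0$. Every steady solution of \eqref{IH} which is
Lyapunov stable in $L^2$ satisfies $0\le\FB\le200/\log R$.
\end{theorem}

Theorem \ref{thm:main} combines two estimates. The first says that the layer
cools down.

\begin{theorem}\label{thm:temp}
Let $R\ge4$ and $0<\sigma\le R^{-1}$. For every $T_0\in L^2$, almost surely,
\[
D\le C\,\bigl(\log(1/\sigma)\bigr)^{1/4}\,R^{-1/48}.
\]
\end{theorem}

A cold layer could still lose much heat downwards across a thin boundary
layer. The second estimate excludes this. It needs no noise, and involves
neither $R$ nor the periods.

\begin{theorem}\label{thm:flux}
Let $R>0$ and $0\le\sigma\le1$. For every $T_0\in L^2$, almost surely,
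\[
\limsup_{t\to\infty}\FB(t)\le\frac{2}{\log(1+1/D)}\,.
\]
\end{theorem}

Physically, Theorem \ref{thm:temp} is a weak form of the marginal stability
principle of Malkus and Howard \cite{Mal,How}. A warm layer is unstable on a
time scale $R^{-1}$, while by \eqref{GS} the flow needs a time $R^{-1/2}$ to
deform it. In between, even a minute perturbation would grow to a size which
\eqref{GS} forbids. Theorem \ref{thm:flux} expresses that a buoyancy--driven
Stokes flow cannot push heat towards a rigid bottom over many octaves of
height, unless the flux is small.

We do not claim that the rates are sharp, and the data of \cite{AR} suggest a
power law for $\FB$. Our proofs do not cover finite Prandtl numbers or a
stress--free bottom. They also give no bound for almost every initial datum
when $\sigma=0$. There, one would have to exclude attracting heteroclinic
cycles through \eqref{cond}.

Below we derive the balance equations. In Section \ref{sec:pert} we study the
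growth of perturbations, and in Section \ref{sec:flux} the mean flux. Section
\ref{sec:cond} joins the two.

\subsection{Derivation of the balance equations}\label{sec:balance}

Let $0\le\sigma\le1$. Here $o(1)$ refers to $t\to\infty$, almost surely. By
Appendix \ref{app:exist}, the quantities $\|T(t)\|^2$, $\|W(t)\|$ and
$\int_0^t(T,dW)$ are $o(t)$. It\^o's formula for $\|T\|^2$ therefore gives
\begin{equation}
[\,\|\nabla T\|^2]_t=\int_0^1\Theta_t\,dz+\frac{\sigma^2}2\sum_jq_j^2+o(1).
\label{energy}
\end{equation}
Since $\|\Theta_t'\|^2\le[\,\|\nabla T\|^2]_t$, it follows that $D$ is finite
and $D\le\sqrt D/\pi+\frac12$. Hence
\begin{equation}
D\le1.\label{Done}
\end{equation}

The convective flux $J_t=[\,\overline{u_dT}\,]_t$ belongs to $W^{1,1}(0,1)$
and vanishes at both ends. Averaging \eqref{IH} horizontally and in time, we
find
\[
\Theta_t''=J_t'-1+t^{-1}\bigl(\bar T(t)-\bar T_0-\sigma\bar W(t)\bigr).
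\]
Thus $\Theta_t\in C^1([0,1])$, and uniformly in $z$,
\begin{equation}
\Theta_t'(z)=\FB(t)+J_t(z)-z+o(1).\label{fluxeq}
\end{equation}
We integrate over $z$ and use $(u_d,T)=\|\nabla u\|^2/R$. This gives
\begin{equation}
\FB(t)=\tfrac12-[(u_d,T)]_t+o(1)=\tfrac12-R^{-1}[\,\|\nabla u\|^2]_t+o(1).
\label{fluxdiss}
\end{equation}

\section{The perturbation equation}\label{sec:pert}
\subsection{Strategy}

Let $R\ge4$. We pass to the time scale of the instability by setting
\[
\ep=R^{-1/12},\qquad s=Rt,\qquad U=\St T,\qquad
\hat\sigma=\sigma R^{-1/2},\qquad \hat W(s)=R^{1/2}\,W(s/R).
\]
The process $\hat W$ has the law of $W$, and
\begin{equation}
dT=\bigl(-U\cdot\nabla T+\ep^{12}(\Delta T+1)\bigr)\,ds+\hat\sigma\,d\hat W.
\label{fast}
\end{equation}
We measure the size of the solution by
\[
Z(s)=1+\|\nabla T\|+\ep^{-6}\|\nabla U\|=1+\|\nabla T\|+R^{-1/2}\|\nabla u\|.
\]
We will see that $Z^2$ is bounded on average. This forces $T$ to stay close
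to a fixed function of $z$ over long intervals of $s$, in the following
sense. The small constant $c_1$ is fixed in Proposition \ref{prop:two}.

\begin{condition}\label{cond:quiet}
Let $I$ be an interval and $g\in H^1_0(0,1)$. A solution of \eqref{fast} is
\emph{quiet around $g$ on $I$} if
\[
\int_I\bigl(\ep Z(s)+\ep^{-1}\|T(s)-g\|\bigr)\,ds\le c_1.
\]
\end{condition}

We want to show that this is improbable when $g$ is unstable. Linearizing
around $g$ is not enough, because the nonlinear terms may be far larger than
the noise and could cancel it. We compare instead two solutions whose noises
differ in the most unstable direction, and show that both can be quiet only
if this difference is tiny.

A two--trajectory argument of this kind is used for saddle points of gradient
descent in \cite{Jin}. Logarithmic exit times from unstable equilibria go
back to \cite{Kif}. As in the theory of the Rayleigh--Taylor instability
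\cite{GT}, a variational formula gives both the fastest mode and an upper
bound with the same exponent.

\subsection{The growth rate, definitions and properties}

For $g\in H^1_0(0,1)$ and $v,\tilde v\in V$, let
\[
Q(v,\tilde v)=-\int g'\,v_d\,\tilde v_d,\qquad Q(v)=Q(v,v),\qquad
\lambda(g)=\sup_{\|\nabla v\|\le1}Q(v).
\]
The functional $\lambda$ is nonnegative and convex. Since
$Q(v)=2\int g\,v_d\,\partial_zv_d$ and $\|g\|_{L^\infty}\le\frac12\|g'\|$,
\begin{equation}
Q(v)\le\|g'\|\,\|v_d\|\,\|\nabla v\|,\qquad\lambda(g)\le\|g'\|.
\label{Qbound}
\end{equation}
Moreover $\sup_z\overline{v_d^2}\le\|\nabla v\|^2$, so that
\begin{equation}
\|g'v_d\|\le\|g'\|\,\|\nabla v\|.\label{gv}
\end{equation}

The embedding $V\subset L^4$ is compact, so $Q$ is the form of a compact
self--adjoint operator on $V$. If $\lambda=\lambda(g)>0$, then $\lambda$ is
its largest eigenvalue. Let $v_*$ be a corresponding eigenvector with
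$\|\nabla v_*\|=1$, and put
\[
\phi=(v_*)_d,\qquad\psi=-g'\phi/\lambda.
\]
The eigenvalue equation, \eqref{stokes} and \eqref{gv} give, for all
$\eta\in L^2$,
\begin{equation}
\St\psi=v_*,\qquad(\psi,\phi)=1,\qquad\|\psi\|\le\|g'\|/\lambda,\qquad
Q(\St\eta,v_*)=\lambda\,(\eta,\phi).\label{eigen}
\end{equation}

The next two lemmas are proved in Appendix \ref{app:lemmas}. The first says
that a warm profile is unstable. The second says that a slow flow has nearly
horizontal isotherms.

\begin{lemma}\label{lem:profile}
For all $g\in H^1_0(0,1)$, one has
$\int_0^1g\,dz\le C\lambda(g)^{1/3}\|g'\|^{2/3}$.
\end{lemma}

\begin{lemma}\label{lem:flat}
For all $T\in H^1_0(\Omega)$, one has
$\|T-\bar T\|\le C\ep^2\bigl(\|\nabla T\|+\ep^{-6}\|\nabla\St T\|\bigr)$.
\end{lemma}

\subsection{A coercive functional for differences}

The linearized buoyancy term is symmetric for the norm $\|\nabla\St\eta\|$,
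but this norm is too weak to control the remaining terms. We therefore use
the Hilbert norm
\[
\tn\eta^2=(\eta,K\eta)+\ep^4\|\eta\|^2.
\]
By \eqref{agmon},
\begin{equation}
\|\nabla\St\eta\|\le\tn\eta,\qquad
\|\eta\|+\|\St\eta\|_{H^2}\le C\ep^{-2}\tn\eta,\qquad
\|\St\eta\|_{L^\infty}\le C\ep^{-1}\tn\eta.\label{norms}
\end{equation}

Let $T_1,T_2$ solve \eqref{fast} with paths satisfying
$\hat\sigma(\hat W_1-\hat W_2)(s)=sF$, for a fixed $F\in H^1_0$. Then
$\eta=T_1-T_2$ and $v=\St\eta$ satisfy
\begin{equation}
\partial_s\eta=-U_1\cdot\nabla\eta-v\cdot\nabla T_2+\ep^{12}\Delta\eta+F.
\label{diff}
\end{equation}

\begin{lemma}\label{lem:diff}
Let $g\in H^1_0(0,1)$ and
\[
\kappa(s)=\ep+\ep^{-4}\|\nabla U_1\|+\ep\|\nabla T_2\|+\ep^{-1}\|T_2-g\|.
\]
There is a constant $C_*\ge1$ such that for almost every $s$ and all
$\zeta\in L^2$,
\begin{align}
\bigl|(\partial_s\eta-F,K\zeta)-Q(v,\St\zeta)\bigr|
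&\le C_*\,\kappa\,\tn\eta\,\tn\zeta,\label{weak}\\
\tfrac12\,\partial_s\tn\eta^2
&\le Q(v)+C_*\,\kappa\,\tn\eta^2+\tn F\,\tn\eta.\label{strong}
\end{align}
\end{lemma}

\begin{proof}
Locally in time, $\eta\in L^2H^1_0$ and $\partial_s\eta\in L^2H^{-1}$, which
justifies the computations below. Put $\rho=T_2-g$, so that
$v\cdot\nabla T_2=g'v_d+v\cdot\nabla\rho$. We test \eqref{diff} with
$\chi=K\zeta\in H^2\cap H^1_0$:
\[
(\partial_s\eta-F,\chi)-Q(v,\St\zeta)
=(\eta\,U_1+\rho\,v,\nabla\chi)+\ep^{12}(\eta,\Delta\chi).
\]
Since $H^1\subset L^4$, the modulus of the right hand side is at most
\[
C\bigl(\|\nabla U_1\|+\ep^{12}\bigr)\|\eta\|\,\|\chi\|_{H^2}
+\|\rho\|\,\|v\|_{L^\infty}\|\nabla\chi\|.
\]
Together with \eqref{norms}, this gives \eqref{weak}.

Next we test \eqref{diff} with $\ep^4\eta$. The transport term vanishes and
the diffusion term is nonpositive, so
\[
\ep^4(\partial_s\eta-F,\eta)\le\ep^4\|v\|_{L^\infty}\|\nabla T_2\|\,\|\eta\|
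\le C\ep\|\nabla T_2\|\,\tn\eta^2.
\]
We add \eqref{weak} with $\zeta=\eta$. After enlarging $C_*$, this is
\eqref{strong}.
\end{proof}

\subsection{Separation of quiet solutions}

In this subsection we fix $g$ and $N$ such that, with $\lambda=\lambda(g)$,
\begin{equation}
\lambda>0,\qquad\|g'\|\le\lambda/\ep,\qquad 4\le N\le1/\ep.\label{hyp}
\end{equation}
Let $P$ be the orthogonal projector on the $e_j$ with $\nu_j\le\ep^{-4}$, and
let $f=P\psi$. We have $\|\psi\|\le1/\ep$ by \eqref{eigen}, and
$\|(1-P)v_d\|\le\ep^2\|\nabla v\|$ for $v\in V$. Hence
$\|\nabla\St(\psi-f)\|\le\ep$. With \eqref{eigen} and \eqref{noise}, this
yields
\begin{equation}
(f,\phi)\ge\tfrac12,\qquad\tn f\le2,\qquad
|f|_*:=\Bigl(\sum_j\frac{(f,e_j)^2}{q_j^2}\Bigr)^{1/2}\le C\ep^{-4m-1}.
\label{f}
\end{equation}

\begin{proposition}\label{prop:two}
Let $c_1=1/(64\,C_*)$, and assume \eqref{hyp}. Let $T_1,T_2$ solve
\eqref{fast} with the same initial datum and with
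$\hat\sigma(\hat W_1-\hat W_2)(s)=s\,b\,f$, where $b>0$. If both are quiet
around $g$ on $[0,N]$, then $b\le4e^{-\lambda N/2}$.
\end{proposition}

\begin{proof}
We have $\kappa\le\ep Z_1+\ep Z_2+\ep^{-1}\|T_2-g\|$, and therefore
$C_*\int_0^N\kappa\le\frac1{32}$. Let $h(s)=\int_0^se^{\lambda r}dr$. We use
\eqref{strong} with $F=bf$, together with $Q(v)\le\lambda\tn\eta^2$ and
$\eta(0)=0$. Gronwall's lemma gives
\[
\tn{\eta(s)}\le2\,e^{1/32}\,b\,h(s)\le4\,b\,h(s).
\]

Now let $a(s)=(\eta(s),\phi)$. We apply \eqref{weak} with $\zeta=\psi$, for
which $K\psi=\phi$ and $\tn\psi\le2$. By \eqref{eigen} and \eqref{f},
\[
a'\ge\lambda a+\tfrac12\,b-8\,C_*\,\kappa\,b\,h.
\]
Since $e^{\lambda(s-r)}h(r)\le h(s)$ for $0\le r\le s$, we obtain
\[
a(s)\ge b\,h(s)\Bigl(\frac12-8\,C_*\int_0^s\kappa\Bigr)\ge\frac{b\,h(s)}4.
\]

On the other hand $a\le\|\eta\|\le\|T_1-g\|+\|T_2-g\|$, so Condition
\ref{cond:quiet} gives $\int_0^Na\le2c_1\ep\le1$. The claim follows because
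$\int_0^Nh\ge h(N-1)\ge e^{\lambda(N-2)}\ge e^{\lambda N/2}$.
\end{proof}

\subsection{Consequences}

We first turn Proposition \ref{prop:two} into a bound on a probability.

\begin{proposition}\label{prop:prob}
Let $\sigma>0$, let $T(0)\in L^2$ and $g$ be deterministic, and assume
\eqref{hyp}. The probability that $T$ is quiet around $g$ on $[0,N]$ is at
most
\[
C\,\hat\sigma^{-1}\,\ep^{-4m-2}\,e^{-\lambda N/2}.
\]
\end{proposition}

\begin{proof}
Write $\hat W=\sum_jq_j\hat B_je_j$, and define
\[
\xi=\frac1{|f|_*\sqrt N}\sum_j\frac{(f,e_j)}{q_j}\,\hat B_j(N),\qquad
\hat W^\perp(s)=\hat W(s)-\frac{s\,\xi}{|f|_*\sqrt N}\,f.
\]
The variable $\xi$ is a standard Gaussian. It is uncorrelated with the
process $\hat W^\perp$ on $[0,N]$, and the two are jointly Gaussian, so they
are independent.

Fix $\hat W^\perp$. By Proposition \ref{prop:two}, the values of $\xi$ which
give a quiet solution form a set of diameter at most
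$4\hat\sigma^{-1}|f|_*\sqrt N\,e^{-\lambda N/2}$. The density of $\xi$ is
less than $1$, and we conclude with \eqref{f} and $N\le1/\ep$.
\end{proof}

For a steady state, Lemma \ref{lem:diff} gives instability directly.

\begin{proposition}\label{prop:steady}
There is a constant $C_1\ge2$ with the following property. Let $\sigma=0$,
and let $T_*$ be a steady state with $\|\nabla T_*\|\le1$,
$\|\nabla\St T_*\|\le\ep^6$ and $\lambda(\bar T_*)\ge C_1\ep^{1/4}$. Then
$T_*$ is not Lyapunov stable in $L^2$.
\end{proposition}

\begin{proof}
Let $g=\bar T_*$ and $\lambda=\lambda(g)\le1$. Consider the span of the
eigenvectors of $Q$ with eigenvalue at least $\lambda/2$. On this space,
\eqref{Qbound} gives $\|\nabla v\|\le2\|v_d\|/\lambda$. By the min--max
principle for the Dirichlet Laplacian, its dimension is at most
$C\lambda^{-3}$. Hence $[\lambda/2,\lambda]$ contains an interval
$(\mu,\mu+\gamma)$ free of eigenvalues, with $\gamma\ge c\lambda^4$.

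Let $\Pi$ be the spectral projector of $Q$ on $[\mu+\gamma,\lambda]$. Expand
$\Pi v=\sum a_iv_i$ in orthonormal eigenvectors, with eigenvalues
$\lambda_i$. Then $\Pi v=\St\zeta$ with
$\zeta=-g'\sum a_i(v_i)_d/\lambda_i$. By \eqref{gv}, we have
$\|\zeta\|\le2\|\nabla\Pi v\|/\lambda$, so $\tn\zeta\le2\|\nabla\Pi v\|$.

We apply Lemma \ref{lem:diff} with $T_2=T_*$, $T_1=T_*+\eta$ and $F=0$. As
long as $\|\eta\|\le\ep^6$, Lemma \ref{lem:flat} gives $\kappa\le C\ep$. Put
\[
X=\|\nabla\Pi v\|^2,\qquad Y=\tn\eta^2,\qquad H=2X-Y.
\]
Then \eqref{weak} gives $\frac12X'\ge Q(\Pi v)-C\ep Y$, and \eqref{strong}
gives $\frac12Y'\le Q(v)+C\ep Y$. Since $Q(v)=Q(\Pi v)+Q(v-\Pi v)$,
\[
\tfrac12H'\ge(\mu+\gamma)X-\mu(Y-X)-C\ep Y
=\bigl(\mu+\tfrac\gamma2\bigr)H+\bigl(\tfrac\gamma2-C\ep\bigr)Y.
\]
The last term is nonnegative if $C_1$ is large.

Take $\eta(0)=\alpha\psi$ with $\alpha\ne0$ arbitrarily small. Then
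$H(0)=\alpha^2(1-\ep^4\|\psi\|^2)>0$, so $H$ grows exponentially. Since
$H\le X\le\|\eta\|^2$, the solution leaves the ball $\|\eta\|\le\ep^6$.
\end{proof}

\section{The flux equation}\label{sec:flux}

We return to \eqref{fluxeq}. With noise, the temperature need not stay
nonnegative, so we first check that \eqref{GS} survives up to a small error.

\begin{lemma}\label{lem:velocity}
Let $R\ge4$ and $0\le\sigma\le R^{-1}$. Then almost surely
\[
\limsup_{t\to\infty}R^{-1}[\,\|\nabla u\|^2]_t\le\tfrac12+\sigma\sqrt R\le1.
\]
\end{lemma}

\begin{proof}
With $u$ given, let $T^{\rm h}$ solve
$\partial_tT^{\rm h}+u\cdot\nabla T^{\rm h}=\Delta T^{\rm h}+1$ with zero
initial and boundary data. By the maximum principle, $T^{\rm h}\ge0$. Its
averaged profile therefore has nonnegative slope at $z=0$. The derivation of
\eqref{fluxdiss}, applied to $T^{\rm h}$, gives
$[(u_d,T^{\rm h})]_t\le\frac12+o(1)$.

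The difference $T^{\rm n}=T-T^{\rm h}$ solves the noisy equation without the
source $1$. As in \eqref{energy}, we get
$[\,\|\nabla T^{\rm n}\|^2]_t\le\sigma^2+o(1)$. Consequently
$x_t=R^{-1}[\,\|\nabla u\|^2]_t=[(u_d,T)]_t$ satisfies
\[
x_t\le\tfrac12+o(1)+\bigl(\sigma+o(1)\bigr)\sqrt{R\,x_t}.
\]
Since $\sigma\sqrt R\le\frac12$, this implies $\limsup x_t\le1$. Inserting
that bound on the right proves the lemma.
\end{proof}

The upper bound on $\FB$ rests on a positivity property found by Doering,
Otto and Reznikoff \cite{DOR}, see also \cite{WD}. For \eqref{IH}, it has
been used to bound $\langle T\rangle$ and $\FB$ from below \cite{WD,AFCW2}.
We recall its proof in Appendix \ref{app:weight}.

\begin{lemma}\label{lem:weight}
For all $\delta>0$ and $\eta\in L^2$, one has
$\displaystyle\int\frac{\eta\,K\eta}{z+\delta}\ge0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:flux}]
Lemma \ref{lem:weight} shows that $\int_0^1J_t\,(z+\delta)^{-1}dz\ge0$. We
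divide \eqref{fluxeq} by $z+\delta$ and integrate:
\[
\FB(t)\,\log\Bigl(1+\frac1\delta\Bigr)
\le\int_0^1\frac{\Theta_t'(z)+z}{z+\delta}\,dz+o(1)
\le\frac{\|\Theta_t'\|}{\sqrt\delta}+1+o(1).
\]
For $\delta>D$, the upper limit of the right hand side is at most $2$. We
then let $\delta$ decrease to $D$.
\end{proof}

\section{The Condition \ref{cond:quiet}, proofs of the main results}
\label{sec:cond}

Let $R\ge4$, $0<\sigma\le R^{-1}$ and $\ell=\log(1/\sigma)$. For a small
constant $c_2\le1$, chosen in Lemma \ref{lem:quiet}, we define $M$ and $N$ by
\begin{equation}
N=(2m+6)\,M\,\ell,\qquad\ep\,M\,N=c_2.\label{MN}
\end{equation}
Then $M^{-1/2}$ is a constant multiple of $(\ep\ell)^{1/4}$, so Theorem
\ref{thm:temp} amounts to $D\le CM^{-1/2}$. By \eqref{Done}, we may assume
$M\ge1$. In that case
\begin{equation}
\max(4,M)\le N\le1/\ep,\qquad\sigma\le\ep\le M^{-2}.\label{sizes}
\end{equation}

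Let $I_n=[nN,(n+1)N]$ in the variable $s$, and let
$Z_n^2=N^{-1}\int_{I_n}Z^2\,ds$. For $n\ge1$, we put
\[
g_n=\frac1N\int_{I_{n-1}}\bar T\,ds,\qquad
\omega_n=\sup_{s,s'\in I_{n-1}\cup I_n}\|\hat W(s)-\hat W(s')\|.
\]
The profile $g_n$ is determined by the past at time $nN$, and
$\|g_n'\|\le Z_{n-1}$.

\begin{lemma}\label{lem:quiet}
The constant $c_2$ can be chosen so that if $Z_{n-1}\le M$, $Z_n\le M$ and
$\hat\sigma\omega_n\le\ep^4$, then $T$ is quiet around $g_n$ on $I_n$.
\end{lemma}

\begin{proof}
We test \eqref{fast} with a function $\chi\in H^1_0(0,1)$ of $z$ alone, and
use $\|U_dT\|\le C\|\nabla U\|\,\|\nabla T\|\le C\ep^6Z^2$. For $s\in I_n$
and $s'\in I_{n-1}$, this gives
\[
|(\bar T(s)-\bar T(s'),\chi)|
\le\bigl(C\ep^6NM^2+\hat\sigma\omega_n\bigr)\|\chi'\|\le C\ep^4\|\chi'\|,
\]
because $NM^2\le\ep^{-2}$. We take $\chi=\bar T(s)-g_n$ and average over
$s'$. The result is
\[
\|\bar T(s)-g_n\|^2\le C\ep^4\bigl(Z(s)+M\bigr).
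\]
With Lemma \ref{lem:flat} and $Z\ge1$, we get
$\|T(s)-g_n\|\le C\ep^2(Z(s)+M)$. Since $\int_{I_n}Z\le MN$, the integral in
Condition \ref{cond:quiet} is at most $C\ep MN=Cc_2$. Here $C$ does not
depend on $c_2$, so we can choose $c_2\le c_1/C$.
\end{proof}

We write $\av a_n=\limsup_{k\to\infty}k^{-1}\sum_{n=1}^ka_n$. The frequency
of a sequence of events is $\av$ of their indicators.

\begin{proposition}\label{prop:marginal}
Almost surely, $\av\lambda(g_n)\le C/M$.
\end{proposition}

\begin{proof}
By \eqref{Done} and Lemma \ref{lem:velocity}, we have $\av Z_n^2\le9$. Each
of the events $Z_{n-1}>M$ and $Z_n>M$ therefore has frequency at most
$9/M^2$.

Doob's inequality gives ${\bf E}\,\omega_n^2\le32N$, so that
\[
{\bf P}(\hat\sigma\omega_n>\ep^4)\le32\,N\sigma^2\ep^4\le32\,\sigma^2.
\]
The $\omega_n$ of a given parity are independent and identically distributed.
Hence this event has frequency at most $32\sigma^2$.

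Let $E_n$ be the event that $\|g_n'\|\le M$, $\lambda(g_n)\ge1/M$, and $T$ is
quiet around $g_n$ on $I_n$. By \eqref{sizes}, the first two properties imply
\eqref{hyp}. Let ${\cal G}_n$ be the $\sigma$--field generated by the noise
up to time $nN$. Both $T(nN)$ and $g_n$ are ${\cal G}_n$--measurable, and the
later increments of $\hat W$ are independent of ${\cal G}_n$. Proposition
\ref{prop:prob}, together with \eqref{MN} and $R\le1/\sigma$, gives
\[
{\bf P}(E_n\,|\,{\cal G}_n)
\le C\,\sigma^{-1}R^{(m+2)/3}\,\sigma^{m+3}\le C\sigma.
\]
Since $E_n\in{\cal G}_{n+1}$, the strong law for bounded martingale
differences shows that $E_n$ has frequency at most $C\sigma$.

By Lemma \ref{lem:quiet}, whenever $\lambda(g_n)\ge1/M$, one of the four
events above occurs. So $\lambda(g_n)\ge1/M$ has frequency at most $C/M^2$.
Finally $\lambda(g_n)\le Z_{n-1}$ by \eqref{Qbound}, and the Cauchy--Schwarz
inequality yields
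\[
\av\lambda(g_n)\le\frac1M+\bigl(\av Z_{n-1}^2\bigr)^{1/2}
\Bigl(\frac C{M^2}\Bigr)^{1/2}\le\frac CM.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:temp}]
At the times $t_k=kN/R$, we have $\Theta_{t_k}=k^{-1}\sum_{n=1}^kg_n$. By
convexity of $\lambda$ and Proposition \ref{prop:marginal},
\[
\limsup_{k\to\infty}\lambda(\Theta_{t_k})\le C/M.
\]
The upper limit defining $D$ may be taken along $t_k$, because the integrand
is nonnegative and $t_{k+1}/t_k\to1$. Now \eqref{energy} and Lemma
\ref{lem:profile} give
\[
D\le CM^{-1/3}D^{1/3}+\tfrac12\sigma^2.
\]
By Young's inequality and \eqref{sizes}, we conclude that $D\le CM^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\log(1/\sigma)\le R^{1/24}$, Theorem \ref{thm:temp} gives
$D\le CR^{-1/96}$. By Theorem \ref{thm:flux}, for $R$ large,
\[
\limsup_{t\to\infty}\FB(t)\le\frac{2}{\frac1{96}\log R-\log C}
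\le\frac{200}{\log R}\,.
\]
Lemma \ref{lem:velocity} and \eqref{fluxdiss} give
$\liminf\FB(t)\ge-R^{-1/2}$. The equality in the statement is
\eqref{fluxdiss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:steady}]
Let $T_*$ be a steady state. By \eqref{Done}, \eqref{fluxdiss} and Lemma
\ref{lem:velocity} with $\sigma=0$, it satisfies $\|\nabla T_*\|\le1$,
$\|\nabla\St T_*\|\le\ep^6$ and $\FB\ge0$. If it is stable, Proposition
\ref{prop:steady} gives $\lambda(\bar T_*)\le C_1\ep^{1/4}$. From
\eqref{energy} and Lemma \ref{lem:profile}, we get
\[
D\le C\lambda(\bar T_*)^{1/2}\le C\ep^{1/8}=CR^{-1/96}.
\]
We conclude with Theorem \ref{thm:flux} as above.
\end{proof}

\appendix
\section{Positivity of the weighted flux}\label{app:weight}

\begin{proof}[Proof of Lemma \ref{lem:weight}]
The function $w=K\eta$ has zero horizontal mean. Taking the curl of the
Stokes equation twice, we see that its Fourier coefficient at a horizontal
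wave vector of length $k>0$ satisfies
\[
(\partial_z^2-k^2)^2\,\hat w=k^2\hat\eta,\qquad
\hat w=\hat w'=0\quad\text{at }z=0,1.
\]
Put $y=z+\delta$ and $\hat w=y\,\zeta$. Then $\zeta\in H^2_0(0,1)$, and
\[
\hat w'=y\zeta'+\zeta,\qquad\hat w''=y\zeta''+2\zeta'.
\]
We multiply the equation by the complex conjugate $\zeta^*$ and integrate by
parts. The cross terms are multiples of $(|\zeta|^2)'$ and $(|\zeta'|^2)'$,
which integrate to zero. Thus
\[
k^2\,{\rm Re}\int_0^1\frac{\hat w^*\,\hat\eta}{y}\,dz
=\int_0^1y\,\bigl(|\zeta''|^2+2k^2|\zeta'|^2+k^4|\zeta|^2\bigr)\,dz\ge0.
\]
We divide by $k^2$ and sum over the wave vectors.
\end{proof}

\section{Proofs for Section \ref{sec:pert}}\label{app:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:profile}]
Choose a smooth dyadic partition $\sum_{j\in{\bf Z}}\chi_j^2=1$ of $(0,1)$.
Here $\chi_j$ is supported on an interval whose length and distance to
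$\{0,1\}$ are both comparable to $2^{-|j|}$, and
$|\chi_j^{(i)}|\le C2^{i|j|}$ for $i\le2$. The functions
$w_j=\sqrt z\,\chi_j$ obey the same bounds.

Let $k_j\in[2^{|j|},C2^{|j|}]$ be a wave number allowed by the period in
$x_1$. The field whose nonzero components are
\[
v_1=-k_j^{-1}\,w_j'(z)\sin(k_jx_1),\qquad v_d=w_j(z)\cos(k_jx_1)
\]
belongs to $V$, and $\|\nabla v\|^2\le C2^{|j|}$. By definition of
$\lambda=\lambda(g)$,
\[
-\int_0^1z\,\chi_j^2\,g'\,dz=2\,Q(v)\le C\,2^{|j|}\,\lambda.
\]
We sum over $|j|\le n$. The remaining $\chi_j$ are supported in a set of
measure at most $C2^{-n}$. Hence for every integer $n\ge0$,
\[
\int_0^1g\,dz=-\int_0^1z\,g'\,dz\le C\,2^n\lambda+C\,2^{-n/2}\|g'\|.
\]
If $\lambda=0$, we let $n\to\infty$. Otherwise we take $2^n$ comparable to
$(\|g'\|/\lambda)^{2/3}$, which is at least $1$ by \eqref{Qbound}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
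Let $\theta=T-\bar T$, extended by zero across the plates, and let $r=\ep^2$.
We multiply $\theta$ by the indicator of $\{2r<z<1-2r\}$ and mollify the
product at scale $r$. The result $\chi$ is smooth, vanishes near the plates,
and has $\bar\chi=0$. The usual mollifier estimates, and Poincar\'e's
inequality in the two boundary strips, give
\[
\|\chi\|_{H^2}\le Cr^{-2}\|\theta\|,\qquad\|\theta-\chi\|\le Cr\|\nabla T\|.
\]

Let $\nabla_H$ and $\Delta_H$ be the horizontal gradient and Laplacian. The
field $v=(-\nabla_H\Delta_H^{-1}\partial_z\chi,\;\chi)$ belongs to $V$, and
$\|\nabla v\|\le C\|\chi\|_{H^2}$. By \eqref{stokes}, we have
$(\theta,\chi)=(T,\chi)=(\nabla\St T,\nabla v)$. Therefore
\[
\|\theta\|^2=(\theta,\theta-\chi)+(\theta,\chi)
\le C\bigl(r\|\nabla T\|+r^{-2}\|\nabla\St T\|\bigr)\|\theta\|.\qedhere
\]
\end{proof}

\section{Existence of solutions and time averages}\label{app:exist}

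By \eqref{noise}, the paths of $W$ are continuous in $H^1_0$. For any such
path, $S=T-\sigma W$ solves a deterministic parabolic equation, and
\[
\tfrac12\,\partial_t\|S\|^2+\|\nabla S\|^2
=(1,S)-\sigma(\nabla W,\nabla S)-\sigma(u\cdot\nabla W,S).
\]
Since $\|u\|_{L^\infty}\le CR\|T\|$, Gronwall's lemma bounds $S$ in
$L^\infty L^2\cap L^2H^1_0$ on finite time intervals. The Galerkin method
then gives a global solution $T\in CL^2\cap L^2H^1_0$.

For the difference $\eta$ of two solutions, the additional term is
$R\,\St\eta\cdot\nabla T_2$. Its $L^2$ norm is at most
$CR\|\nabla T_2\|\,\|\eta\|$. Gronwall's lemma gives uniqueness, and
continuous dependence on $T_0$ and on the path. In particular the solution is
adapted, and the events used above are measurable.

For $\sigma\le1$, It\^o's formula gives
\[
d\|T\|^2\le\bigl(2-\|T\|^2\bigr)\,dt+2\sigma\,(T,dW).
\]
Applying it also to $\|T\|^4$ and using Doob's inequality, we obtain
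\[
\sup_{n\ge0}\;{\bf E}\sup_{n\le t\le n+1}\|T(t)\|^4<\infty.
\]
By the Borel--Cantelli lemma, $\|T(t)\|^2=o(t)$ almost surely. The
martingales $W(t)$ and $\int_0^t(T,dW)$ have second moments ${\cal O}(t)$.
Doob's inequality on dyadic intervals shows that they are almost surely
$o(t)$ as well. The velocity does not enter these estimates, so they also
hold for the functions $T^{\rm h}$ and $T^{\rm n}$ of Lemma
\ref{lem:velocity}.

\begin{thebibliography}{99}
\bibitem{AFCW1} A. Arslan, G. Fantuzzi, J. Craske and A. Wynn. Bounds on heat
transport for convection driven by internal heating. arXiv:2102.06458 (2021).
\bibitem{AFCW2} A. Arslan, G. Fantuzzi, J. Craske and A. Wynn. Rigorous
scaling laws for internally heated convection at infinite Prandtl number.
arXiv:2205.03175 (2022).
\bibitem{AR} A. Arslan and R. E. Rojas. New bounds for heat transport in
internally heated convection at infinite Prandtl number. arXiv:2403.14407
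(2024).
\bibitem{DOR} C. R. Doering, F. Otto and M. G. Reznikoff. Bounds on vertical
heat transport for infinite-Prandtl-number Rayleigh--B\'enard convection.
\emph{J. Fluid Mech.} 560 (2006), 229--241.
\bibitem{FGHC} G. Fantuzzi, D. Goluskin, D. Huang and S. I. Chernyshenko.
Bounds for deterministic and stochastic dynamical systems using
sum-of-squares optimization. \emph{SIAM J. Appl. Dyn. Syst.} 15 (2016),
1962--1988.
\bibitem{FGR} J. F\"oldes, N. Glatt-Holtz and G. Richards. Large Prandtl
number asymptotics in randomly forced turbulent convection. arXiv:1504.02904
(2015).
\bibitem{FGRW} J. F\"oldes, N. Glatt-Holtz, G. Richards and J. P. Whitehead.
Ergodicity in randomly forced Rayleigh--B\'enard convection. arXiv:1511.01247
(2015).
\bibitem{FP} J. F\"oldes and J. H. Park. A lower bound on the Nusselt number
in stochastically forced Rayleigh--B\'enard convection. arXiv:2611.32984
(2026).
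\bibitem{Gol} D. Goluskin. \emph{Internally Heated Convection and
Rayleigh--B\'enard Convection.} Springer, 2016.
\bibitem{GP} D. Goluskin and E. P. van der Poel. Penetrative internally
heated convection in two and three dimensions. arXiv:1511.05966 (2015).
\bibitem{GS} D. Goluskin and E. A. Spiegel. Convection driven by internal
heating. \emph{Phys. Lett. A} 377 (2012), 83--92.
\bibitem{GT} Y. Guo and I. Tice. Linear Rayleigh--Taylor instability for
viscous, compressible fluids. \emph{SIAM J. Math. Anal.} 42 (2010),
1688--1720.
\bibitem{How} L. N. Howard. Convection at high Rayleigh number. In
\emph{Proc. 11th Int. Congress of Applied Mechanics}, Springer, 1966,
1109--1115.
\bibitem{Jin} C. Jin, R. Ge, P. Netrapalli, S. M. Kakade and M. I. Jordan.
How to escape saddle points efficiently. In \emph{Proc. 34th Int. Conference
on Machine Learning}, 2017.
\bibitem{Kif} Y. Kifer. The exit problem for small random perturbations of
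dynamical systems with a hyperbolic fixed point. \emph{Israel J. Math.} 40
(1981), 74--96.
\bibitem{Kum} A. Kumar, A. Arslan, G. Fantuzzi, J. Craske and A. Wynn.
Analytical bounds on the heat transport in internally heated convection.
arXiv:2110.10344 (2021).
\bibitem{Mal} W. V. R. Malkus. The heat transport and spectrum of thermal
turbulence. \emph{Proc. Roy. Soc. London A} 225 (1954), 196--212.
\bibitem{Tem1} R. Temam. \emph{Navier--Stokes Equations.} North-Holland,
1977.
\bibitem{Tem2} R. Temam. \emph{Infinite-Dimensional Dynamical Systems in
Mechanics and Physics.} Second edition, Springer, 1997.
\bibitem{WD} J. P. Whitehead and C. R. Doering. Internal heating driven
convection at infinite Prandtl number. arXiv:1104.2792 (2011).
\end{thebibliography}
\end{document}
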